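\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Image}{\operatorname{Im}}

\begin{document}

\title[Mortality Bounds for Finite Matrix Semigroups]
{A Subexponential Mortality Bound for Finite Semigroups of Rational
Matrices and a Quasi-Polynomial Bound in the Aperiodic Case}
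\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a set of rational $n\times n$ matrices generates a finite
semigroup containing zero. The best previous bound for the length of a
shortest zero product was $3^{n^2}$. We lower this to
$\exp\bigl(O(n^{2/3}(\log n)^{4/3})\bigr)$, which rules out exponential
growth, and to $n^{O(\log n)}$ when the semigroup has no nontrivial
subgroups. Whether a polynomial bound holds remains open.
\end{abstract}

\maketitle

\section*{Introduction}

Let
\[
  S\subset\Mat_n(\QQ)
\]
be a set of matrices, with $n\ge2$. A \emph{word of length $\ell$} is a
product of $\ell$ elements of $S$, the empty product being the identity.
We write $\mu(S)$ for the least rank of a word, and $\ell(S)$ for the least
length of a word of rank $\mu(S)$. When $\mu(S)=0$, the set $S$ is called
\emph{mortal} and $\ell(S)$ is its \emph{mortality threshold}.

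Mortality is undecidable for general $S$~\cite{Pat}. If $S$ generates a
finite semigroup, however, then $\ell(S)$ is bounded in terms of $n$ alone,
and the problem is to find the true rate of growth. In particular, it has
been asked~\cite{BHKST} whether mortal sets of this kind satisfy
\begin{equation}
  \label{eqn:poly}
  \ell(S)\le n^{O(1)}.
\end{equation}
This is a linear version of \v Cern\'y's problem on synchronizing automata.
An automaton with $n+1$ states acts on the vectors in $\QQ^{n+1}$ with
coordinate sum zero, and its reset words are those that act as zero. Thus
\v Cern\'y's examples~\cite{Cer} have $\ell(S)=n^2$. For mortal sets of
\emph{nonnegative} integer matrices generating a finite semigroup, Kiefer
and Mascle~\cite{KiMa} proved that $\ell(S)\le n^5$.

Far less has been known once cancellation is allowed. Almeida and
Steinberg~\cite{AlSt} bounded the mortality threshold by $(2n-1)^{n^2}$,
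and the strongest earlier estimate of which we are aware is the following.

\begin{theorem}
\label{thm:KR}
\textup{(Kiefer, Ryzhikov \cite[Section~7]{KiRy})}
If $S\subset\Mat_n(\QQ)$ generates a finite semigroup, then
\[
  \ell(S)\le 3^{n^2}.
\]
\end{theorem}

We show that $\ell(S)$ is in fact subexponential in $n$. An explicit
estimate, under a weaker hypothesis, is given in Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:introgeneral}
There is an absolute constant $C$ such that every $S\subset\Mat_n(\QQ)$
that generates a finite semigroup satisfies
\[
  \ell(S)\le\exp\bigl(Cn^{2/3}(\log n)^{4/3}\bigr).
\]
In particular, if the semigroup contains zero, then zero is a product of at
most this many elements of $S$.
\end{theorem}

A finite semigroup is \emph{aperiodic} if all of its subgroups are trivial.
For a finite semigroup of rational matrices, this means that every
eigenvalue of every element is $0$ or $1$. The trace then counts nonzero
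eigenvalues, and an averaging argument brings us much closer
to~\eqref{eqn:poly}. The explicit form of the next result is
Theorem~\ref{thm:aperiodic}.

\begin{theorem}
\label{thm:introaperiodic}
There is an absolute constant $C$ such that every $S\subset\Mat_n(\QQ)$
that generates a finite aperiodic semigroup satisfies
\[
  \ell(S)\le n^{C\log n}.
\]
\end{theorem}

We stress that we do not prove~\eqref{eqn:poly}, even for aperiodic
semigroups. Section~\ref{section:other} extends the two theorems to number
fields and applies them to weighted automata.

\begin{remark}
The proof of Theorem~\ref{thm:KR} counts the elements of an irreducible
semigroup. Such a semigroup can have $\exp(cn^2)$ elements~\cite{KiRy}, and
a finite semigroup can contain elements that require words of length
$2^{n-2}$~\cite{WeSe}. So Theorem~\ref{thm:introgeneral} cannot come from a
general bound for the size or the diameter. We show instead that the
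elements having at most $k$ zero eigenvalues satisfy a nontrivial equation,
or a nontrivial congruence modulo~$2$, of degree $O(k^2\log n)$. Some short
word must violate it, and this lets us remove $k$ nonzero eigenvalues at a
time.

Several of the ingredients are borrowed.
Propositions~\ref{prop:reduce} and~\ref{prop:test} are classical arguments
going back to Burnside and to Sch\"utzenberger; see~\cite{BeRe}. The finite
groups attached to words of a given rank are a standard tool, used for
example in~\cite{BHKST}. Lemma~\ref{lemma:john} is a direct consequence of
John's theorem~\cite{John}. Proposition~\ref{prop:count} is the perceptron
argument of Novikoff~\cite{Nov}, which was applied to covering numbers by
Zhang~\cite{Zha}. Detecting nonzero vectors by a product of a few affine
forms over $\FF_2$ is a device of Razborov~\cite{Raz}. Finally, the use of a
nonzero integer determinant to limit the number of eigenvalues near a point,
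as in Section~\ref{section:aperiodic}, is familiar from the work of
L\"uck~\cite{Luck}.
\end{remark}

\section{A Reformulation in Terms of Stable Rank}
\label{section:stable}

It is easier to work with eigenvalues than with ranks.

\begin{definition}
Let $a$ be a square matrix. Its \emph{stable rank} $\sr(a)$ is the number
of its nonzero eigenvalues, and its \emph{defect} $\delta(a)$ is the number
of its zero eigenvalues, both counted with algebraic multiplicity. A set
$S\subset\Mat_n(\QQ)$ is \emph{tame} if every eigenvalue of every word is
zero or a root of unity.
\end{definition}

A set that generates a finite semigroup is tame. By Kronecker's theorem, so
is a set of integer matrices whose joint spectral radius is at most~$1$.

\begin{remark}
\label{remark:stable}
For $a,b\in\Mat_n(\QQ)$ we have
\[
  \sr(ab)=\sr(ba)\qquad\text{and}\qquad\sr(a)=\rank(a^n)\le\rank(a).
\]
Hence $\mu(S)$ is also the least stable rank of a word. If this stable rank
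is attained by a word of length $\ell$, then $\ell(S)\le n\ell$.
\end{remark}

\begin{definition}
If $a$ lies in a finite monoid of $n\times n$ matrices, we fix an integer
$q\ge2$ such that $a^q$ is idempotent, and we put
\[
  a^\omega=a^q\qquad\text{and}\qquad a^-=a^{q-1}.
\]
Then $a^\omega=aa^-=a^-a$ is the projection onto $\Image(a^n)$ along
$\ker(a^n)$, and $\rank(1-a^\omega)=\delta(a)$.

A \emph{reduced monoid} is a finite submonoid of $\Mat_n(\ZZ)$, containing
the identity matrix, such that the bilinear form $\tr(xy)$ is nondegenerate
on its $\QQ$-span.
\end{definition}

\begin{proposition}
\label{prop:reduce}
Let $S\subset\Mat_n(\QQ)$ be tame. There is a homomorphism from the monoid
generated by $S$ onto a reduced monoid $\Mcal\subset\Mat_n(\ZZ)$ that
preserves characteristic polynomials.
\end{proposition}

\begin{proof}
Replace $\QQ^n$ by the direct sum of its composition factors for the action
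of $S$. This does not change characteristic polynomials. Let $\Mcal$ be the
resulting monoid and let $\Acal$ be its $\QQ$-span. The algebra $\Acal$ has
a faithful semisimple module, so it has no nonzero nil ideal. The kernel of
the form $\tr(xy)$ on $\Acal$ is an ideal. Its elements satisfy $\tr(x^j)=0$
for all $j\ge1$, so they are nilpotent. Hence the form is nondegenerate.

Choose a basis $b_1,\ldots,b_B$ of $\Acal$ in $\Mcal$. An element
$a\in\Mcal$ is determined by the numbers $\tr(ab_i)$. By tameness these are
rational integers between $-n$ and $n$, so $\Mcal$ is finite. It therefore
preserves the lattice $\sum_{a\in\Mcal}a\ZZ^n$, and we use a basis of this
lattice.
\end{proof}

In view of Remark~\ref{remark:stable}, it now suffices to find a short word
of minimal stable rank when $S$ generates a reduced monoid. Our source of
short words is the following fact.

\begin{proposition}
\label{prop:test}
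Let $S\subset\Mat_n(\ZZ)$, let $F$ be $\QQ$ or $\FF_2$, and let $P$ be a
polynomial over $F$ of degree at most $d$ in the $n^2$ entries of a matrix.
If $P$ vanishes on all words of length at most $(n^2+1)^d$, then it vanishes
on all words.
\end{proposition}

\begin{proof}
The polynomials of degree at most $d$ form a vector space of dimension
$\binom{n^2+d}{d}\le(n^2+1)^d$. Let $I_j$ be the subspace of those that
vanish on all words of length at most $j$. Then $I_{j+1}\subset I_j$ and
\[
  I_{j+1}=\bigl\{P\in I_0:\text{$P(sx)\in I_j$ for every $s\in S$}\bigr\}.
\]
So the chain is constant as soon as two consecutive terms agree, and this
happens after at most $(n^2+1)^d$ steps.
\end{proof}

Once a word of stable rank $r$ has been found, its extensions are governed
by a monoid of $r\times r$ matrices.

\begin{proposition}
\label{prop:local}
Let $\Mcal\subset\Mat_n(\ZZ)$ be a reduced monoid, let $w\in\Mcal$ have
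stable rank $r\ge1$, and put $e=w^\omega$. Fix a basis of the lattice
$e\ZZ^n$, and define a $\ZZ$-linear map
\[
  \varphi:\Mat_n(\ZZ)\longrightarrow\Mat_r(\ZZ),\qquad
  \varphi(x)=w^nx\big|_{e\ZZ^n}.
\]
\begin{enumerate}
\item[\upshape(a)]
$\varphi(\Mcal)$ is a reduced monoid with the same minimal rank as $\Mcal$.
\item[\upshape(b)]
$\sr\bigl(\varphi(x)\bigr)=\sr(w^nx)$ for every $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $w^n=ew^n=w^ne$, so $\varphi$ is well defined. Restriction to
$\Image(e)$ identifies $e\Mat_n(\QQ)e$ with $\Mat_r(\QQ)$, and it preserves
ranks, traces and nonzero eigenvalues. Under this identification,
$\varphi(x)=w^n(exe)$.

(a) The element $w^n$ is invertible in the monoid $e\Mcal e$, since one of
its powers is $e$. Hence $\varphi(\Mcal)=e\Mcal e$. This is a subset of
$\Mcal$ and $\rank(exe)\le\rank(x)$, so the minimal ranks agree. If $x=exe$,
then $\tr(x\cdot eye)=\tr(xy)$ for all $y$. Thus the trace form remains
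nondegenerate on the span of $e\Mcal e$.

(b) We have $\sr(w^nxe)=\sr(ew^nx)=\sr(w^nx)$.
\end{proof}

\section{An Equation Satisfied by the Elements of Small Defect}
\label{section:equation}

The following theorem is the heart of the proof of
Theorem~\ref{thm:introgeneral}. What matters is that the degree depends
only logarithmically on the size of the matrices.

\begin{theorem}
\label{thm:equation}
Let $\Lcal\subset\Mat_r(\ZZ)$ be a reduced monoid with minimal rank $\mu$,
let $k$ be an integer with $0\le k<r-\mu$, and let
\[
  \Lcal_k=\{a\in\Lcal:\delta(a)\le k\}.
\]
There is a polynomial in the matrix entries, with coefficients in $\QQ$ or
in $\FF_2$ and of degree at most
\[
  D(r,k)=2+4096\,k^2\log_2(2r^2+1),
\]
that vanishes on $\Lcal_k$ but not on all of $\Lcal$.
\end{theorem}

We need three lemmas and a counting estimate. Throughout, $\Lcal$ and $\mu$
are as in the theorem. The first lemma detects a loss of rank by a
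quadratic polynomial.

\begin{lemma}
\label{lemma:quadratic}
Let $f\in\Lcal$ be an idempotent with $\rank(f)>\mu$. There is a polynomial
over $\QQ$ of degree at most $2$ that vanishes on
\[
  \{a\in\Lcal:\rank(faf)=\rank(f)\}
\]
but not on all of $\Lcal$.
\end{lemma}

\begin{proof}
The elements of $f\Lcal f$ having the same rank as $f$ form a finite group
of automorphisms of $\Image(f)$. Let $Q$ be a positive definite rational
quadratic form on $\Image(f)$ that is invariant under this group. Choose
$c\in\Lcal$ of rank $\mu$, and then a nonzero $v\in\Image(f)$ with $cv=0$.
The polynomial
\[
  P(x)=Q(fxv)-Q(v)
\]
vanishes on the given set, because $fav=(faf)v$, while $P(c)=-Q(v)\ne0$.
\end{proof}

A finite monoid need not act by contractions for any Euclidean norm. There
is, however, a norm for which it does so in the mean. Given an inner product
on $\RR^r$, we write $x^*$ for the adjoint of a matrix $x$ and
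$\|x\|=\tr(x^*x)^{1/2}$ for its Hilbert--Schmidt norm.

\begin{lemma}
\label{lemma:john}
There is an inner product on $\RR^r$ such that $\|a\|^2\le r$ for all
$a\in\Lcal$.
\end{lemma}

\begin{proof}
Let $K$ be the convex hull of the sets $a[-1,1]^r$ with $a\in\Lcal$. It is a
symmetric convex body, and $aK\subset K$ for all $a\in\Lcal$. Take the inner
product whose unit ball is the ellipsoid of least volume containing $K$.
John's theorem~\cite{John} states that there are unit vectors $v_i\in K$ and
numbers $c_i>0$ with
\[
  \sum_i c_iv_iv_i^*=1.
\]
Taking traces gives $\sum c_i=r$. Since $av_i\in K$ has length at most $1$,
\[
  \|a\|^2=\sum_ic_i|av_i|^2\le r.\qedhere
\]
\end{proof}

We use this inner product for the rest of the section. An element of small
defect nearly attains the bound in Lemma~\ref{lemma:john}. As a result,
elements of $\Lcal$ that are close to it in rank are also close in norm.

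\begin{lemma}
\label{lemma:close}
Let $a,c\in\Lcal$ satisfy $\delta(a)\le k$ and $\rank(a-c)\le m$. Then
\[
  \|a-c\|^2\le 8(k+m).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto
$\Image(a^\omega)\cap\ker(a-c)$. This subspace has dimension
$s\ge r-k-m$. We have $a^-a\Pi=\Pi$, so the Cauchy--Schwarz inequality and
Lemma~\ref{lemma:john} give
\[
  s=\tr(a^-\cdot a\Pi)\le\|a^-\|\,\|a\Pi\|\le\sqrt r\,\|a\Pi\|.
\]
Since $c\Pi=a\Pi$, it follows that
\[
  \|c\Pi\|^2=\|a\Pi\|^2\ge\frac{s^2}{r}\ge2s-r\ge r-2(k+m).
\]
Every matrix satisfies $\|x\|^2=\|x\Pi\|^2+\|x(1-\Pi)\|^2$. A second use of
Lemma~\ref{lemma:john} therefore shows that $\|a(1-\Pi)\|^2$ and
$\|c(1-\Pi)\|^2$ are at most $2(k+m)$. As $a-c=(a-c)(1-\Pi)$, the triangle
inequality finishes the proof.
\end{proof}

The counting estimate is as follows. It is proved in
Section~\ref{section:count}.

\begin{proposition}
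\label{prop:count}
Let $R>0$, and let $y_1,\ldots,y_B$ be vectors of length at most $R$ in a
Euclidean space. At most $(2B+1)^{4R^4}$ points of $\ZZ^B$ have the form
\[
  \bigl(\langle x,y_1\rangle,\ldots,\langle x,y_B\rangle\bigr)
  \qquad\text{with $|x|\le R$.}
\]
\end{proposition}

\begin{proof}[Proof of Theorem~$\ref{thm:equation}$]
Let $\Acal$ be the $\QQ$-span of $\Lcal$. If $\Lcal_k$ does not span
$\Acal$, then a linear form has the required property. So we assume that
$\Lcal_k$ contains a basis $b_1,\ldots,b_B$ of $\Acal$. Note that
$B\le r^2$.

We first look for an idempotent whose defect is a little larger than $k$.
The set $\Lcal_k$ contains the identity, so we may choose an idempotent
$f_0\in\Lcal_k$ of largest possible defect. Its rank is at least
$r-k>\mu$. If $\rank(f_0af_0)=\rank(f_0)$ for every $a\in\Lcal_k$, then
Lemma~\ref{lemma:quadratic} supplies the polynomial. Otherwise, fix
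$b\in\Lcal_k$ with $\rank(f_0bf_0)<\rank(f_0)$, and put
\[
  c=f_0bf_0b^-\qquad\text{and}\qquad f=c^\omega.
\]
Then $\delta(f)>\delta(f_0)$, so $f\notin\Lcal_k$ by the choice of $f_0$. On
the other hand,
\[
  1-c=(1-f_0)+f_0(1-b^\omega)+f_0b(1-f_0)b^-
\]
is a sum of three matrices of rank at most $k$. Thus $c$ fixes pointwise a
subspace of codimension at most $3k$, and so does $f$. Writing $X=1-f$, we
have shown that
\begin{equation}
  \label{eqn:X}
  X^2=X,\qquad fX=0,\qquad k<\rank(X)\le3k.
\end{equation}
In particular, this case occurs only if $k\ge1$.

We next count the matrices $aX$ with $a\in\Lcal_k$. We have $aX=a-af$ and
$Xb_i=b_i-fb_i$, so Lemma~\ref{lemma:close} with $m=3k$ gives
\[
  \|aX\|^2\le32k\qquad\text{and}\qquad\|Xb_i\|^2\le32k.
\]
Since $\Lcal$ is reduced, the element $aX\in\Acal$ is determined by the
integers
\[
  \tr(aXb_i)=\tr\bigl((aX)(Xb_i)\bigr)=\bigl\langle aX,(Xb_i)^*\bigr\rangle,
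  \qquad 1\le i\le B,
\]
where the brackets denote the Hilbert--Schmidt inner product.
Proposition~\ref{prop:count} with $R^2=32k$ now yields
\begin{equation}
  \label{eqn:count}
  \#\{aX:a\in\Lcal_k\}\le(2r^2+1)^{4096k^2}.
\end{equation}

Let $Z\subset\Mat_r(\FF_2)$ be the reduction modulo $2$ of the set
in~\eqref{eqn:count}. We claim that $0\notin Z$. The image of an idempotent
integer matrix is a direct summand of $\ZZ^r$, so its rank is unchanged by
reduction. If $aX\equiv0\pmod2$ with $a\in\Lcal_k$, then
$a^\omega\equiv a^\omega f\pmod2$, and hence
\[
  r-k\le\rank(a^\omega)\le\rank(f)=r-\rank(X).
\]
This contradicts~\eqref{eqn:X} and proves the claim.

At any nonzero element of $\Mat_r(\FF_2)$, exactly half of the linear forms
take the value $1$. So for each subset of $Z$, some linear form equals $1$
on at least half of that subset. Choosing forms successively, we obtain
$\lambda_1,\ldots,\lambda_d$ with $d\le1+\log_2|Z|$ such that every $z\in Z$
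has $\lambda_i(z)=1$ for some $i$. The polynomial
\[
  P(x)=\prod_{i=1}^d\bigl(1+\lambda_i(xX)\bigr)
\]
over $\FF_2$ vanishes on $\Lcal_k$, and its degree is at most $D(r,k)$
by~\eqref{eqn:count}. Since $fX=0$, we have $P(f)=1$.
\end{proof}

\section{A Length Bound for Words of Minimal Rank}
\label{section:main}

We now turn Theorem~\ref{thm:equation} into a bound for $\ell(S)$. The
statement has a free parameter, which we choose afterwards.

\begin{theorem}
\label{thm:main}
Let $n\ge2$ and let $S\subset\Mat_n(\QQ)$ be tame. For every integer
$k\ge1$,
\begin{equation}
  \label{eqn:main}
  \ell(S)\le n^{\lceil n/k\rceil+1}\,(n^2+1)^{D(n,k)},
\end{equation}
where $D(n,k)=2+4096\,k^2\log_2(2n^2+1)$.
\end{theorem}

The word is built in stages, each of which is an application of the next
lemma.

\begin{lemma}
\label{lemma:step}
Suppose that $S\subset\Mat_n(\ZZ)$ generates a reduced monoid $\Mcal$, and
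let $k\ge1$. For every word $w$ there is a word $u$ of length at most
$(n^2+1)^{D(n,k)}$ such that
\[
  \sr(w^nu)\le\max\bigl\{\mu(S),\,\sr(w)-k\bigr\}.
\]
\end{lemma}

\begin{proof}
Put $\mu=\mu(S)$ and $r=\sr(w)$. If $r=\mu$, take $u$ to be empty.
Otherwise, let $\varphi$ be the map in Proposition~\ref{prop:local}, and
apply Theorem~\ref{thm:equation} to $\Lcal=\varphi(\Mcal)$ and the integer
\[
  k'=\min\{k,\,r-\mu\}-1.
\]
We obtain a polynomial $P$ of degree at most $D(r,k')\le D(n,k)$ that
vanishes on $\Lcal_{k'}$ but not on $\Lcal$.

Since $\varphi$ is $\ZZ$-linear, $P\circ\varphi$ is a polynomial over the
same field as $P$, of degree at most $D(n,k)$, and it does not vanish on all
of $\Mcal$. By Proposition~\ref{prop:test}, there is a word $u$ of length at
most $(n^2+1)^{D(n,k)}$ with $P(\varphi(u))\ne0$. Thus $\varphi(u)$ has
defect at least $k'+1$, and Proposition~\ref{prop:local}(b) gives
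\[
  \sr(w^nu)=\sr\bigl(\varphi(u)\bigr)\le r-k'-1=\max\{\mu,\,r-k\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Put $N=(n^2+1)^{D(n,k)}$ and $t=\lceil n/k\rceil$. By
Remark~\ref{remark:stable}, it is enough to find a word of minimal stable
rank and length at most $n^tN$. By Proposition~\ref{prop:reduce}, we may
assume for this purpose that $S$ generates a reduced monoid.

Let $w_0$ be the empty word, and define $w_{i+1}=w_i^nu_i$, where $u_i$ is
given by Lemma~\ref{lemma:step}. Then
\[
  \sr(w_i)\le\max\{\mu(S),\,n-ik\},
\]
so $\sr(w_t)=\mu(S)$. The length of $w_t$ is at most
\[
  (1+n+\cdots+n^{t-1})N\le n^tN.\qedhere
\]
\end{proof}

The following consequence includes Theorem~\ref{thm:introgeneral}.

\begin{corollary}
\label{cor:main}
There is an absolute constant $C$ such that every tame set
$S\subset\Mat_n(\QQ)$ with $n\ge2$ satisfies
\[
  \ell(S)\le\exp\bigl(Cn^{2/3}(\log n)^{4/3}\bigr).
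\]
\end{corollary}

\begin{proof}
The logarithm of the right side of~\eqref{eqn:main} is
\[
  O\Bigl(\frac nk\log n+k^2(\log n)^2\Bigr).
\]
Take $k=\bigl\lceil(n/\log n)^{1/3}\bigr\rceil$.
\end{proof}

\section{A Length Bound for Aperiodic Semigroups}
\label{section:aperiodic}

When all eigenvalues are $0$ or $1$, the stable rank is the trace, so it is
a linear function. This allows us to halve the excess $\sr(w)-\mu(S)$ at
each stage. The result implies Theorem~\ref{thm:introaperiodic}.

\begin{theorem}
\label{thm:aperiodic}
Let $n\ge2$ and $S\subset\Mat_n(\QQ)$, and suppose that every eigenvalue of
every word is $0$ or $1$. Then
\[
  \ell(S)\le n\bigl(129\,(n^2+1)^5\bigr)^{1+\log_2n}.
\]
\end{theorem}

The analytic input is an estimate for power sums.

\begin{lemma}
\label{lemma:powersum}
Let $m,h\ge1$ be integers, and let $z_1,\ldots,z_h$ be complex numbers with
\[
  |z_i|\le1\qquad\text{and}\qquad\prod_{i=1}^h|1-z_i|\ge m^{-h}.
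\]
Then $\operatorname{Re}(z_1^j+\cdots+z_h^j)\le h/2$ for some $j$ with
$1\le j\le128m^4$.
\end{lemma}

\begin{proof}
Put $\eta=(2m)^{-4}$ and $J=8/\eta=128m^4$. Let $h_1$ be the number of
indices with $|1-z_i|<\eta$. Then $m^{-h}\le\eta^{h_1}2^h$, so $h_1\le h/4$.
For each of the other indices,
\[
  \biggl|\frac1J\sum_{j=1}^Jz_i^j\biggr|\le\frac{2}{J|1-z_i|}\le\frac14.
\]
Hence the mean of $\operatorname{Re}\sum_iz_i^j$ over $1\le j\le J$ is at
most $h_1+h/4\le h/2$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:aperiodic}$]
As before, we look for a word of stable rank $\mu=\mu(S)$, and we may assume
that $S$ generates a reduced monoid $\Mcal$. Put $m=n^2+1$.
Proposition~\ref{prop:test} with $d=1$ shows that $\Mcal$ lies in the affine
hull of the words of length at most $m$. So we can choose such words
$u_1,\ldots,u_m$, repetitions allowed, whose affine hull contains $\Mcal$.

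Let $w$ be a word of length $\ell$ and stable rank $\mu+h$, with $h\ge1$. On
$\Image(w^n)$, the matrix $w$ has finite order and all eigenvalues $1$, so it
acts as the identity. Thus $e=w^n$ is idempotent. We regard the elements of
$e\Mcal e$ as integer matrices of size $\mu+h$ acting on $e\ZZ^n$, and we set
\[
  a_i=eu_ie\qquad\text{and}\qquad T=\frac1m(a_1+\cdots+a_m).
\]

We claim that the semigroup generated by the $a_i$ contains an element of
rank $\mu$. Let $f$ be an element of least rank in this semigroup. Passing to
a power, we may assume that $f$ is idempotent. Each $fa_if$ has the same rank
as $f$, so it is an automorphism of $\Image(f)$ of finite order with all
eigenvalues $1$. Therefore $fu_if=fa_if=f$. Taking affine combinations gives
$fuf=f$ for all $u\in\Mcal$, whence $\rank(f)=\mu$.

Now $T^j$ is the expected value of a product of $j$ factors chosen uniformly
and independently from $a_1,\ldots,a_m$. These products lie in a finite set,
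so the eigenvalues of $T$ lie in the closed unit disk. With probability
tending to $1$ as $j\to\infty$, the product contains $f$ as a factor, and
then its trace is $\mu$. So $\tr(T^j)\to\mu$, and the multiplicity of $1$ as
an eigenvalue of $T$ is
\[
  \lim_{J\to\infty}\frac1J\sum_{j=1}^J\tr(T^j)=\mu.
\]

Let $z_1,\ldots,z_h$ be the remaining eigenvalues. The characteristic
polynomial of the integer matrix $mT$ has the form $(t-m)^\mu G(t)$ with
$G\in\ZZ[t]$ and $G(m)\ne0$. Hence
\[
  m^h\prod_{i=1}^h|1-z_i|=|G(m)|\ge1.
\]
By Lemma~\ref{lemma:powersum}, we have $\tr(T^j)\le\mu+h/2$ for some
$1\le j\le128m^4$. Consequently some product $a_{i_1}\cdots a_{i_j}$ has
trace at most $\mu+h/2$. The word
\[
  w'=(w^nu_{i_1})\cdots(w^nu_{i_j})
\]
has the same trace, so $\sr(w')\le\mu+h/2$. Its length $\ell'$ satisfies
\[
  \ell'+1\le128m^4(n\ell+m)+1\le129m^5(\ell+1).
\]

We start from the empty word, for which $h\le n$. After at most $1+\log_2n$
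stages we reach a word of stable rank $\mu$, and Remark~\ref{remark:stable}
completes the proof.
\end{proof}

\section{Number Fields and Weighted Automata}
\label{section:other}

Our bounds apply to languages whose indicator function is computed by a
weighted automaton over $\QQ$. Such automata are called
\emph{image-binary}~\cite{KiWi}, and they include the unambiguous automata.

\begin{definition}
Let $\Sigma$ be a finite alphabet. A language $E\subset\Sigma^*$ has
\emph{rank at most $n$} if there are a monoid homomorphism
$\rho:\Sigma^*\to\Mat_n(\QQ)$, a row vector $\alpha$ and a column vector
$\beta$ such that $x\mapsto\alpha\rho(x)\beta$ is the indicator function of
$E$. A string $w$ is \emph{forbidden} if $xwy\notin E$ for all
$x,y\in\Sigma^*$.
\end{definition}

\begin{corollary}
\label{cor:automata}
Let $n\ge2$, and let $E$ be a language of rank at most $n$ that has a
forbidden string. Then it has one of length at most
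\[
  \exp\bigl(Cn^{2/3}(\log n)^{4/3}\bigr),
\]
and one of length at most $n^{C\log n}$ if its syntactic monoid is
aperiodic. The constant $C$ is absolute.
\end{corollary}

\begin{proof}
We may assume that $E$ is nonempty. After passing to a subquotient of
$\QQ^n$, the vectors $\rho(y)\beta$ span the space and the vectors
$\alpha\rho(x)$ span its dual. Then $\rho(w)$ is determined by the values
$\alpha\rho(xwy)\beta\in\{0,1\}$ for finitely many fixed pairs $(x,y)$. So
$\rho(\Sigma^*)$ is finite, it is isomorphic to the syntactic monoid of $E$,
and $\rho(w)=0$ exactly when $w$ is forbidden. If the subquotient has
dimension one, then a single letter is forbidden. Otherwise we apply
Theorems~\ref{thm:introgeneral} and~\ref{thm:introaperiodic} to
$S=\rho(\Sigma)$.
\end{proof}

\begin{remark}
Let $K$ be a number field of degree $d$. Restriction of scalars embeds
$\Mat_n(K)$ in $\Mat_{nd}(\QQ)$ and multiplies all ranks by $d$. Hence
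Theorems~\ref{thm:introgeneral} and~\ref{thm:introaperiodic} hold over $K$,
with $nd$ in place of $n$.
\end{remark}

\begin{remark}
The exponent $2/3$ comes from the factor $k^2$ in
Theorem~\ref{thm:equation}. An equation of degree $k(\log r)^{O(1)}$ would
reduce it to $1/2$, with the same proof. Reaching~\eqref{eqn:poly} seems to
call for a different construction, since in both of ours each stage can
multiply the length of the current word by a power of $n$.
\end{remark}

\section{Proof of Proposition~\ref{prop:count}}
\label{section:count}

The count follows from an approximation by short sums.

\begin{lemma}
\label{lemma:perceptron}
Let $x,y_1,\ldots,y_B$ be vectors of length at most $R$ in a Euclidean
space. There is a vector $x'$, equal to a sum of at most $4R^4$ terms of the
form $\pm y_i/(2R^2)$, such that
\[
  |\langle x-x',y_i\rangle|<\frac12\qquad\text{for all $1\le i\le B$.}
\]
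\end{lemma}

\begin{proof}
Start with $x_0=0$. If $x_t$ does not satisfy the required inequalities,
choose an index $i$ and a sign $\varepsilon$ with
$\varepsilon\langle x-x_t,y_i\rangle\ge\frac12$, and put
$x_{t+1}=x_t+\varepsilon y_i/(2R^2)$. Then
\begin{align*}
  |x-x_{t+1}|^2
  &=|x-x_t|^2-\frac{\varepsilon\langle x-x_t,y_i\rangle}{R^2}
    +\frac{|y_i|^2}{4R^4}\\
  &\le|x-x_t|^2-\frac1{4R^2}.
\end{align*}
Since $|x-x_0|^2\le R^2$, the process stops after at most $4R^4$ steps.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:count}$]
Suppose that $|x|\le R$ and that every $\langle x,y_i\rangle$ is an integer.
With $x'$ as in Lemma~\ref{lemma:perceptron}, the number
$\langle x,y_i\rangle$ is the unique integer nearest to
$\langle x',y_i\rangle$. So the point of $\ZZ^B$ attached to $x$ can be
recovered from $x'$. Allowing zero terms, we may write $x'$ as a sum of
exactly $\lfloor4R^4\rfloor$ terms, each having at most $2B+1$ possible
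values. This leaves at most $(2B+1)^{4R^4}$ possibilities.
\end{proof}

\end{document}
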